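\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\paragraph{Proof}}{\hfill$\square$\par\medskip}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Rigidity and Flexibility of Steady Radiational Gaseous Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady states of X.~Liu's model of radiational gaseous stars, for all values of the rate of generation of energy $\epsilon$ and the gas constant $K$, with the gas occupying an arbitrary open set. Every steady state of finite energy satisfies a virial inequality, and equality holds exactly for the Lane--Emden stars. Consequently, steady states of finite energy which conserve momentum across the free boundary exist if and only if $\epsilon K\ge 1/6$, and for a given mass they are unique up to translation and scaling. Every steady state with density in $L^{3/2}_{\loc}$ is of this kind. Without such a condition the classification fails for every $\epsilon K>0$: there are steady states approximating a body of any shape. For $1/6<\epsilon K\le 3$ their density can be taken in $L^p$ for any $p<3/2$, so the exponent $3/2$ is optimal.
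\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problems}

Consider a self-gravitating ideal gas at rest, which generates heat at a uniform rate and conducts it to a cold surface. Its density $\rho$, temperature $\theta$ and gravitational potential $\psi$ satisfy
\begin{equation}\label{eq:steady}
\begin{cases}
\nabla P=-\rho\nabla\psi,\quad P=K\rho\theta & x\in\Omega,\\
-\Delta\theta=\epsilon\rho & x\in\Omega,\\
\Delta\psi=\rho & x\in\R^3,
\end{cases}
\end{equation}
where $\epsilon,K>0$ are constants and $\Omega=\{\rho>0\}$ is unknown. One also requires
\begin{equation}\label{eq:cond}
\int_\Omega\rho\,dx=M\in(0,\infty),\qquad \lim_{|x|\to\infty}\psi=0,\qquad \theta=0\ \text{ on }\partial\Omega .
\end{equation}

This free boundary problem was introduced by Liu \cite{Liu}. His theorem on steady states (Theorem 2.1 in the arXiv version) deals with \emph{regular} solutions. For these, $\Omega$ is a bounded star-shaped domain with $C^2$ boundary, $\theta\in C^2(\bar\Omega)$, and $\rho\in C^1(\Omega)\cap C(\bar\Omega)$ vanishes on $\partial\Omega$. He proved that regular solutions exist exactly when $1/6<\epsilon K<1$, and that they are the Lane--Emden stars of index
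\begin{equation}\label{eq:index}
n:=\frac1{\epsilon K}-1 .
\end{equation}
None of these restrictions is part of \eqref{eq:steady}--\eqref{eq:cond}. This suggests three questions.
\begin{enumerate}
\item Does the classification survive if nothing is assumed about the shape, size, smoothness or connectedness of $\Omega$?
\item What happens for the other values of $\epsilon K$?
\item Is every solution spherically symmetric? If not, what exactly singles out the Lane--Emden stars?
\end{enumerate}
The answers involve the total stress
\begin{equation}\label{eq:stress}
\T:=P\,\mathbb I_3+\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2\,\mathbb I_3 .
\end{equation}
The momentum equation says that $\dv\T=0$ away from $\partial\Omega$. We show that a solution of finite energy is a Lane--Emden star if and only if $\dv\T=0$ holds across $\partial\Omega$ as well. Such solutions exist precisely for $\epsilon K\ge1/6$. The condition is automatic if $\rho\in L^{3/2}_{\loc}(\R^3)$, whatever $\Omega$ is. On the other hand, for every $\epsilon K>0$ we construct non-symmetric solutions with bounded $\Omega$, continuous $\theta$ and $\psi$, and finite energy. They show that the exponent $3/2$ cannot be lowered anywhere in the range treated in \cite{Liu}.

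\subsection{Reviews of Related Works}

The radial theory of polytropes is classical; see \cite{Chandra}. For the present model, the stability of expanding configurations was taken up in \cite{Liu2}. We know of no earlier classification of its steady states beyond the regular ones.

The symmetry of a static self-gravitating fluid goes back to Lichtenstein \cite{Licht}. For the barotropic equation $\nabla\rho^{m}=-\rho\nabla\psi$, Str\"ohmer \cite{Str} treated compactly supported solutions with $m>4/3$ by moving planes. The closest result to our rigidity theorem is due to Carrillo, Hittmeir, Volzone and Yao \cite[Theorem 2.2]{CHVY}. For the Newtonian kernel it states that, for any $m>0$, a nonnegative solution $\rho\in L^1\cap L^\infty(\R^3)$ with $\rho^m\in H^1_{\loc}$ is radially decreasing about some point. It does not apply to \eqref{eq:steady}, where no barotropic law is given. We will derive such a law, but its coefficient depends on the component of $\Omega$, its exponent $m=1+1/n$ is negative when $\epsilon K>1$, and the density may be unbounded.

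The proof in \cite{CHVY} uses Brock's continuous Steiner symmetrization \cite{Brock1,Brock2}, a method that has also given rigidity theorems for planar Euler flows of finite energy \cite{DER}. Static configurations of several bodies are known for elastic matter \cite{BS}. Our examples consist of fluid bodies, infinitely many in number.

\subsection{Methodology and Results}

The first step is to show that $\theta+\epsilon\psi$ is constant on each component of $\Omega$. In \cite{Liu} this is deduced from the behaviour of the solution at a smooth boundary. We argue in the interior instead. The computation behind von Zeipel's theorem \cite{vZ}, \cite[\S198]{Edd} shows that otherwise the level surfaces are isoparametric. They are then planes, cylinders or spheres \cite{LC}, and \eqref{eq:cond} excludes all three.

The second step is the virial inequality $6\int P\le\int|\nabla\psi|^2$. We cut the superlevel sets of $-\psi$ into parallel chords and let the chords interact through the heat kernel. The sign of this interaction is the infinitesimal form of the symmetrization in \cite{Brock1,Brock2,CHVY}. The use of the heat kernel follows Lieb's proof of the P\'olya--Szeg\H{o} inequality \cite{Lieb}. Our observation is that the term which cannot be passed to the limit near a rough free boundary has a sign, so that Fatou's lemma takes the place of regularity.

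The counterexamples come from an iteration. A homogeneous ball is replaced, without changing its exterior potential, by a small star inside a cage of matter which screens it from the ambient field. The cage is then replaced by smaller homogeneous balls, and so on. The use of inclusions that are invisible from outside is in the spirit of Hashin's assemblages \cite{Hashin}. The second replacement rests on a sampling argument for harmonic functions of the kind used by Coifman and Rochberg \cite{CR}.

Section \ref{sec:main} contains the statements and some tools. The two steps of the classification are in Sections \ref{sec:reduction} and \ref{sec:rigidity}, and the counterexamples are in Section \ref{sec:flex}.

\section{Main Theorems and Preliminaries}\label{sec:main}

We write $G(x)=1/(4\pi|x|)$ and $B_r=B_r(0)$. Integrals without a domain are over the whole space. The index $n\in(-1,\infty)$ is always given by \eqref{eq:index}.

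\begin{df}\label{def:sol}
A solution is a triple $(\rho,\theta,\Omega)$ such that
\begin{itemize}
\item $\Omega\subset\R^3$ is a nonempty open set;
\item $\rho\in C(\Omega)\cap L^1(\Omega)$ and $\theta\in C(\bar\Omega)$ are positive in $\Omega$, and are extended by zero;
\item with $\psi=-G*\rho$, the first two equations of \eqref{eq:steady} hold in $\mathcal D'(\Omega)$, and \eqref{eq:cond} holds.
\end{itemize}
It has finite energy if $\nabla\psi\in L^2(\R^3)$.
\end{df}

Let $w$ solve
\begin{equation}\label{eq:LE}
w''+\frac2r w'+w^n=0,\qquad w(0)=1,\quad w'(0)=0,
\end{equation}
and let $[0,R_n)$ be the maximal interval on which it is positive. For $-1<n\le5$ the number $m_n=\int_{B_{R_n}}w(|x|)^n\,dx$ is finite, by Proposition \ref{prop:LE} below.

\begin{df}
Let $\epsilon K\ge1/6$, that is, $-1<n\le 5$. The Lane--Emden stars of mass $M$ are given, for $x_0\in\R^3$ and $\lambda>0$, by $\Omega=B_{R_n/\lambda}(x_0)$ and
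\begin{equation}\label{eq:star}
\rho=\frac{M\lambda^3}{m_n}\,w(\lambda|x-x_0|)^n,\qquad
\theta=\frac{\epsilon M\lambda}{m_n}\,w(\lambda|x-x_0|).
\end{equation}
\end{df}

For $\epsilon K=1/6$ the star fills $\R^3$, and otherwise it is a ball. Its density is constant for $\epsilon K=1$. For $\epsilon K>1$ the density blows up at the surface, while the pressure still vanishes there.

\begin{thm}[Rigidity]\label{thm:rigid}
Let $\epsilon,K,M>0$. The Lane--Emden stars are solutions. Every solution of finite energy satisfies
\begin{equation}\label{eq:virial}
6\int P\,dx\le\int|\nabla\psi|^2\,dx .
\end{equation}
For an arbitrary solution the following are equivalent:
\begin{enumerate}
\item[(a)] $\epsilon K\ge1/6$ and the solution is a Lane--Emden star;
\item[(b)] $\nabla\psi\in L^\infty_{\loc}(\R^3)$;
\item[(c)] the energy is finite and $\dv\T=0$ in $\mathcal D'(\R^3)$;
\item[(d)] the energy is finite and equality holds in \eqref{eq:virial}.
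\end{enumerate}
These properties hold in each of the following cases:
\begin{enumerate}
\item[(i)] $\rho\in L^{3/2}_{\loc}(\R^3)$;
\item[(ii)] $\epsilon K\le1$ and $\Omega$ has finitely many components;
\item[(iii)] $\epsilon K>1$ and $\Omega$ has finitely many components, each with Lipschitz boundary.
\end{enumerate}
\end{thm}

In particular, the classification of \cite{Liu} needs no geometric hypothesis.

\begin{cor}
Solutions with $\rho\in L^\infty_{\loc}(\R^3)$ exist if and only if $1/6\le\epsilon K\le1$. Solutions with $\rho\in C(\R^3)$ and $\Omega\ne\R^3$ exist if and only if $1/6<\epsilon K<1$. All of them are given by \eqref{eq:star}.
\end{cor}

One might expect that (a) holds for every solution. This is false for every value of the parameters.

\begin{thm}[Flexibility]\label{thm:flex}
Let $\epsilon,K,\delta>0$. Let $S\subset\R^3$ be a bounded Lipschitz domain. Let $\sigma$ be a measurable function of mass $M$ which lies between two positive constants in $S$ and vanishes elsewhere. Then there is a solution of mass $M$ and finite energy such that $\Omega\subset S$ has infinitely many components and is not spherically symmetric, $\theta,\psi\in C(\R^3)$, and
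\[
\psi=-G*\sigma\ \text{ in }\R^3\setminus S,\qquad
|\psi+G*\sigma|\le\delta\ \text{ and }\ \theta\le\delta\ \text{ in }\R^3 .
\]
If $\epsilon K>1/6$, $1\le p<3/2$ and $np>-1$, one can also arrange that $\rho\in L^p(\R^3)$.
\end{thm}

\begin{thm}[Optimal Integrability]\label{thm:sharp}
Let $\epsilon K>1/6$ and $1\le p<\infty$. There is a solution with $\rho\in L^p_{\loc}(\R^3)$ which is not a Lane--Emden star if and only if $p<3/2$ and $np>-1$. For $1/6<\epsilon K\le3$ this condition is simply $p<3/2$.
\end{thm}

\begin{rmk}
Two points are not decided here. One is whether the Lipschitz hypothesis in (iii) can be dropped. The other is the optimal exponent in Theorem \ref{thm:sharp} when $\epsilon K\le1/6$.
\end{rmk}

We now collect the tools. Throughout, $u:=-\psi=G*\rho$. As the potential of a nonzero density $0\le\rho\in L^1$, the function $u$ is positive, lower semicontinuous and superharmonic. Its spherical means are nonincreasing, and
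\[
\int|\nabla u|^2\,dx=\int\rho u\,dx\in(0,\infty].
\]
Since $|\nabla G|*\rho\in L^1_{\loc}$, Fubini's theorem shows that $u$ is locally absolutely continuous on almost every line of a given direction.

\begin{prop}\label{prop:LE}
For $-1<n<5$ one has $R_n<\infty$. As $r\to R_n$, $w$ tends to $0$ and $w'$ has a finite negative limit, so that $m_n=4\pi R_n^2|w'(R_n)|$. For $n=5$ one has $w=(1+r^2/3)^{-1/2}$.
\end{prop}

\begin{pf}
For $0\le n\le5$ see \cite[Chapter IV]{Chandra}. Let $-1<n<0$. While $w$ is positive it decreases, so $-(r^2w')'\ge r^2$ and $w\le1-r^2/6$. The quantity $w'^2/2+w^{n+1}/(n+1)$ is nonincreasing, so $w'$ is bounded. Hence $w$ reaches zero at a finite radius, where the decreasing function $r^2w'$ has a finite negative limit.
\end{pf}

The next lemma replaces a body by homogeneous balls. Let $S$ be a bounded Lipschitz domain, and take its Whitney decomposition \cite[Chapter VI]{Stein}. This consists of dyadic cubes $Q$ with disjoint interiors and $\diam Q\le\dist(Q,\partial S)\le4\diam Q$. The concentric cubes $\frac98Q$ lie in $S$ and have bounded overlap. Divide each $Q$ into $N^3$ equal cubes. Call the resulting cubes $Q_j$, their centres $y_j$, and their open inscribed balls $B^j$. There are $O(4^l)$ Whitney cubes of side $2^{-l}$, so
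\begin{equation}\label{eq:whitney}
\sum_j|Q_j|^{3/4}<\infty .
\end{equation}

\begin{lm}[Quadrature]\label{lm:quad}
There is an absolute constant $C_1$ with the following property. Let $0<\sigma_-\le\sigma\le\sigma_+$ in $S$, $\sigma=0$ elsewhere, and $N\ge2C_1\sigma_+/\sigma_-$. Then there are numbers $m^j>0$ with
\begin{equation}\label{eq:quad}
\Bigl|m^j-\int_{Q_j}\sigma\,dx\Bigr|\le\frac{C_1\sigma_+}{N}|Q_j|
\end{equation}
such that $\hat\sigma:=\sum_jm^j|B^j|^{-1}\one_{B^j}$ has the same mass as $\sigma$, and $G*\hat\sigma=G*\sigma$ in $\R^3\setminus S$. Moreover $\hat\sigma\le3\sigma_+$.
\end{lm}

\begin{pf}
Let $f\in L^1(S)$ be harmonic. For a Whitney cube, the interior gradient estimate gives $|Q|\diam Q\,\sup_Q|\nabla f|\le C\int_{\frac98Q}|f|$. Therefore
\[
\sum_j\int_{Q_j}|f-f(y_j)|\,dx\le\frac{C_1}{2N}\int_S|f|\,dx
\]
with an absolute constant $C_1$. Since $N\ge 2C_1$, the sum $\|f\|:=\sum_j|Q_j||f(y_j)|$ is finite and $\int_S|f|\le2\|f\|$. It follows that
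\[
\Bigl|\int\sigma f\,dx-\sum_jf(y_j)\int_{Q_j}\sigma\,dx\Bigr|\le\frac{C_1\sigma_+}N\|f\| .
\]
By the Hahn--Banach theorem in weighted $\ell^1$, the functional on the left has the form $\sum_je_j|Q_j|f(y_j)$ with $|e_j|\le C_1\sigma_+/N\le\sigma_-/2$. Put $m^j=\int_{Q_j}\sigma+e_j|Q_j|$. Then $0<m^j\le\frac32\sigma_+|Q_j|\le3\sigma_+|B^j|$, and the mean value property gives
\[
\int\sigma f\,dx=\sum_jm^jf(y_j)=\int\hat\sigma f\,dx.
\]
It remains to take $f=1$, and $f=G(x-\cdot)$ with $x\notin S$.
\end{pf}

\section{The Structure of Steady States}\label{sec:reduction}

\subsection{Reduction to Polytropes}

\begin{lm}\label{lm:poly}
Let $U$ be a component of $\Omega$ for some solution. Then $\rho,\theta,u$ are real analytic in $U$, and there are constants $A=A_U>0$ and $c=c_U\ge0$ such that
\begin{equation}\label{eq:poly}
\theta=\epsilon(u-c),\qquad\rho=A(u-c)^n,\qquad P=\frac{A}{n+1}(u-c)^{n+1}\qquad\text{in }U .
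\end{equation}
If $c>0$, then $U$ is bounded. If $c=0$, then $U=\R^3$ and $n>0$.
\end{lm}

\begin{pf}
Since $\rho$ is continuous, $u,\theta\in C^1(U)$. Then $\nabla P=\rho\nabla u$ gives $P\in C^1(U)$, and hence $\rho\in C^1(U)$. By Schauder estimates and iteration, all these functions are smooth. The function $q=\log P$ satisfies
\begin{equation}\label{eq:q}
\nabla q=\frac{\nabla u}{K\theta},
\end{equation}
and so
\[
\Delta u=-\frac{e^q}{K\theta},\qquad\Delta\theta=-\frac{\epsilon e^q}{K\theta},\qquad
\Delta q=-\frac{e^q}{K^2\theta^2}-\frac{\nabla\theta\cdot\nabla u}{K\theta^2}.
\]
Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}.

Suppose that the harmonic function $f=\theta-\epsilon u$ is not constant in $U$. The curl of \eqref{eq:q} gives $\nabla\theta\times\nabla u=0$. Thus the gradients of $u,\theta,P$ are parallel to $\nabla f$. Near a point where $\nabla f\ne0$, these functions, and $\rho$ with them, are smooth functions of $f$. Writing $u=F(f)$, we find
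\[
-\rho=\Delta u=F''(f)|\nabla f|^2 .
\]
As $\rho>0$, it follows that $|\nabla f|$ is a function of $f$. So a reparametrization $d$ of $f$ has $|\nabla d|=1$, and $\Delta d$ is a function of $d$. By Bochner's formula, so is $|\nabla^2d|^2=-\nabla d\cdot\nabla\Delta d$. The level surfaces of $d$ are therefore parallel and have constant principal curvatures. Such surfaces are pieces of parallel planes, coaxial circular cylinders or concentric spheres \cite{LC}.

Consequently $\theta$ and $u$ are annihilated, near that point, either by a nonzero constant vector field or by all rotation fields about some centre. By analyticity the same holds throughout $U$. An orbit of such a field cannot leave $U$, because $\theta$ is constant along it and vanishes on $\partial U\subset\partial\Omega$. In the first case $u$ is a positive constant on a whole line, contrary to \eqref{eq:cond}.

In the second case $U$ is rotation invariant, say about $0$, and $\theta,u$ are radial in it. We have $0\notin U$, since $f$ is radial, harmonic and nonconstant. Thus $U=\{r_1<|x|<r_2\}$ with $0\le r_1<r_2\le\infty$, and $\theta\to0$ as $r\to r_1$. The function $r^2\theta'$ is decreasing and is positive somewhere. It is bounded because the mass is finite. So it lies between two positive constants near $r_1$, which forces $r_1>0$ and $\theta\le C(r-r_1)$. The spherical means of $u$ are nonincreasing, so $P'=\rho u'\le0$, and $P$ is bounded away from zero near $r_1$. Then $\rho=P/(K\theta)$ is not integrable, a contradiction.

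Hence $\theta=\epsilon(u-c)$ for some $c\in\R$. Now \eqref{eq:q} reads $\nabla q=(n+1)\nabla\log\theta$, which gives \eqref{eq:poly}. If $c>0$, then $U\subset\{u>c\}$ is bounded. If $c\le0$, then $\theta\ge\epsilon u$ in $U$. Since $u$ is locally bounded away from zero, $\partial U$ is empty and $U=\R^3$. As $u\to0$ at infinity and the mass is finite, we then have $c=0$ and $n>0$.
\end{pf}

Conversely, \eqref{eq:poly} and $-\Delta u=\rho$ imply the first two equations of \eqref{eq:steady} in $U$. For a Lane--Emden star, $\theta-\epsilon u$ is radial and harmonic in $\Omega$, hence constant. So these stars are solutions. They satisfy (b), because by Newton's theorem $4\pi r^2|\nabla u|$ is the mass within radius $r$.

We also note from \eqref{eq:poly} that $P\le\rho u/(n+1)$. Thus $\T\in L^1(\R^3)$ for every solution of finite energy.

\subsection{The Balance of Momentum across the Boundary}

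\begin{lm}\label{lm:balance}
In Theorem \ref{thm:rigid}, each of (b), (i), (ii), (iii) implies (c), and (c) implies (d).
\end{lm}

\begin{pf}
Assume (b) or (i). In the first case $u,\nabla u\in L^\infty_{\loc}$. In the second $u,\nabla u\in L^3_{\loc}$, by the Hardy--Littlewood--Sobolev inequality. In both cases $\rho u$ and $\rho\nabla u$ are locally integrable. Since $u$ is bounded outside a ball, the energy is finite. The mollifications $u^\eta,\rho^\eta$ satisfy
\[
\dv\bigl(\nabla u^\eta\otimes\nabla u^\eta-\tfrac12|\nabla u^\eta|^2\mathbb I_3\bigr)=-\rho^\eta\nabla u^\eta ,
\]
and the right side tends to $-\rho\nabla u$ in $L^1_{\loc}$. For a component $U$ and $t>0$, the function $(P-t)_+\one_U$ is Lipschitz with compact support in $U$, and its gradient is $\rho\nabla u\,\one_{U\cap\{P>t\}}$. Letting $t\to0$ and summing over $U$ gives $\nabla P=\rho\nabla u$ in $\mathcal D'(\R^3)$. This proves (c).

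Under (ii) we have $n\ge0$. By Lemma \ref{lm:poly}, $\theta$ is bounded on each component, and so is $\rho$. Thus (i) holds.

Under (iii) we have $-1<n<0$. Each component $U$ is bounded, and $-\Delta\theta=A'\theta^n$ in it for some $A'>0$. Given $x\in U$, put $d=\dist(x,\partial U)$ and $k=(A'd^2/6)^{1/(1-n)}$, and let $\vartheta(z)=k(1-|z-x|^2/d^2)$. On the part of $B_d(x)$ where $\theta<\vartheta$ we have $-\Delta\theta>A'k^n=-\Delta\vartheta$. By the maximum principle this part is empty, so $\theta(x)\ge k$. Hence
\[
\rho\le C\dist(\cdot,\partial U)^{-\alpha}\ \text{ in }U,\qquad\alpha=\frac{-2n}{1-n}<1 .
\]
Since the boundaries are Lipschitz, every ball of radius $r$ has mass at most $Cr^{3-\alpha}$. Therefore $|\nabla G|*\rho$ is bounded, and (b) holds.

Finally, assume (c). Test $\dv\T=0$ with $x\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and let $R\to\infty$. We obtain
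\[
0=\int\operatorname{tr}\T\,dx=3\int P\,dx-\frac12\int|\nabla u|^2\,dx,
\]
which is (d).
\end{pf}

\section{Rigidity of Steady States}\label{sec:rigidity}

In this section we fix a solution of finite energy.

\subsection{The Virial Inequality}

Choose any direction as the $x_1$-axis, and write $x=(x_1,y)$ with $y\in\R^2$. A \emph{chord} $I$ at position $y$ and level $t>0$ is a component $(a,b)$ of the bounded open set $\{s:u(s,y)>t\}$. We identify it with a segment in $\R^3$, and denote its midpoint and half-length by
\[
\gamma_I=\frac{a+b}2,\qquad\ell_I=\frac{b-a}2 .
\]
Let $U$ be a component of $\Omega$. Then
\begin{equation}\label{eq:inside}
\bar I\cap U\ne\emptyset\ \text{ and }\ t>c_U\qquad\Longrightarrow\qquad\bar I\subset U .
\end{equation}
Indeed, $\theta\ge\epsilon(t-c_U)$ on $\bar I\cap U$, while $\theta=0$ on $\partial U$.

A \emph{regular family} in $U$ is a family of chords $I(\xi)$, where $\xi=(y,t)$ ranges over a ball $O\subset\R^2\times(0,\infty)$, such that the closed chords lie in $U$, the endpoints depend smoothly on $\xi$, and $\partial_1u\ne0$ at the endpoints. Such families exist. To see this, take $x\in U$, and take a regular value $t\in(c_U,u(x))$ of $u$ restricted to the intersection of $U$ with the line through $x$. Then use \eqref{eq:inside} and the implicit function theorem.

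\begin{prop}\label{prop:key}
One has $\int\T_{11}\,dx\le0$. If equality holds, then the midpoint $\gamma_{I(\xi)}$ is constant on every regular family.
\end{prop}

\begin{pf}
Let $\mu$ be the measure on chords obtained by summing over the chords with given $(y,t)$ and then integrating in $dy\,dt$. By the layer cake formula, for $t_0\ge0$,
\begin{equation}\label{eq:layer}
\int_{\{t>t_0\}}\Bigl(\int_a^bF(s,y)\,ds\Bigr)d\mu=\int F\,(u-t_0)_+\,dx .
\end{equation}
For almost every $y$, the function $u(\cdot,y)$ is locally absolutely continuous. It then obeys the area formula
\[
\int F(s)\,|\partial_1u(s,y)|\,ds=\int_0^\infty\sum_{s:\,u(s,y)=t}F(s)\,dt\qquad(F\ge0\text{ Borel}).
\]
In particular, for almost every $(y,t)$ the set $\{s:u(s,y)=t\}$ is finite, and $\partial_1u$ exists and is nonzero on it. Each of its points is then an endpoint of exactly one chord of level $t$. It is the left endpoint if $\partial_1u>0$ and the right endpoint if $\partial_1u<0$. At such a point $x$, let $\gamma(x)$ be the midpoint of that chord. This defines $\gamma$ almost everywhere on $\{\partial_1u\ne0\}$; elsewhere put $\gamma(x)=x_1$. The area formula gives
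\begin{equation}\label{eq:area}
\int F(x,\gamma(x))\,\partial_1u\,dx=\int\bigl[F((a,y),\gamma_I)-F((b,y),\gamma_I)\bigr]\,d\mu
\end{equation}
whenever the integrand on the left is integrable or nonnegative.

Fix $R>0$ and put $\varphi(s)=R\arctan(s/R)$. Let $H_h(x)=(4\pi h)^{-3/2}e^{-|x|^2/4h}$, and set
\[
L_h=\frac1h\int_0^hH_{h'}\,dh',\qquad\rho_h=L_h*\rho\ge0 .
\]
Since $G=\int_0^\infty H_{h'}\,dh'$, we have $u-H_h*u=h\rho_h$. We shall use the bound
\begin{equation}\label{eq:heat}
\|f-H_h*f\|_{L^2}\le C\sqrt h\,\|\nabla f\|_{L^2}.
\end{equation}
It shows that $\rho_h\in L^2$, so we may define
\[
\mathcal J_h:=-\int\rho_h\,\varphi(\gamma(x))\,\partial_1u\,dx .
\]

\medskip\noindent{\bf Step 1. A formula for $\mathcal J_h$.}
For chords $I,J$ at positions $y,y'$, put $d=\gamma_I-\gamma_J$ and
\begin{equation}\label{eq:Q}
\begin{aligned}
\mathcal Q(I,J)&:=-\int_I\int_J\partial_1H_h(s-s',y-y')\,ds'\,ds\\
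&=\int_{|\ell_I-\ell_J|}^{\ell_I+\ell_J}\bigl[H_h(d-z,y-y')-H_h(d+z,y-y')\bigr]\,dz .
\end{aligned}
\end{equation}
The second line follows by moving the derivative onto the trapezoid $\one_{(-\ell_I,\ell_I)}*\one_{(-\ell_J,\ell_J)}$. Thus $\mathcal Q$ is antisymmetric in $(I,J)$ and has the sign of $d$.

Let $t_0>0$ and $v=(u-t_0)_+$. This function is in $H^1$, has compact support, and takes equal values at the two ends of $\mu$-almost every chord. By \eqref{eq:area} and \eqref{eq:layer},
\begin{align*}
\int_{\{u>t_0\}}(H_h*v-v)\,\varphi(\gamma)\,\partial_1u\,dx
&=-\int_{\{t>t_0\}}\varphi(\gamma_I)\int_I\partial_1(H_h*v)\,ds\,d\mu(I)\\
&=\frac12\iint_{\{t,t'>t_0\}}\bigl(\varphi(\gamma_I)-\varphi(\gamma_J)\bigr)\mathcal Q\,d\mu\,d\mu .
\end{align*}
The symmetrization is legitimate because $\varphi$ is bounded and $\iint v(x)v(x')|\partial_1H_h(x-x')|\,dx\,dx'<\infty$.

Now let $t_0\to0$. Since $u>0$, we have $\nabla v\to\nabla u$ in $L^2$. Hence $H_h*v-v\to-h\rho_h$ in $L^2$, by \eqref{eq:heat}. On the right we use monotone convergence. The result is
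\begin{equation}\label{eq:J}
\mathcal J_h=\frac1{2h}\iint\bigl(\varphi(\gamma_I)-\varphi(\gamma_J)\bigr)\mathcal Q(I,J)\,d\mu(I)\,d\mu(J),
\end{equation}
with a nonnegative integrand.

\medskip\noindent{\bf Step 2. The lower bound.}
Keep in \eqref{eq:J} only the chords of one regular family, and write $\bar\gamma(\xi),\bar\ell(\xi)$ for their midpoints and half-lengths. Substitute $J=I(\xi-\sqrt h\,\zeta)$, with $\zeta=(\zeta',\zeta_3)\in\R^2\times\R$, and rescale $z$ by $\sqrt h$ in \eqref{eq:Q}. The Jacobian is $h^{3/2}$, the difference of the values of $\varphi$ is of order $h^{1/2}$, and $\mathcal Q$ is of order $h^{-1}$. Fatou's lemma gives
\begin{equation}\label{eq:lower}
\liminf_{h\to0}\mathcal J_h\ge\int_O\varphi'(\bar\gamma(\xi))\,\Xi(\xi)\,d\xi,
\end{equation}
where
\[
\Xi=\frac12\int_{\R^3}(\nabla\bar\gamma\cdot\zeta)\int_{|\nabla\bar\ell\cdot\zeta|}^\infty
\bigl[H_1(\nabla\bar\gamma\cdot\zeta-z,\zeta')-H_1(\nabla\bar\gamma\cdot\zeta+z,\zeta')\bigr]\,dz\,d\zeta .
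\]
The function $\Xi$ is nonnegative, and it is positive wherever $\nabla\bar\gamma\ne0$.

\medskip\noindent{\bf Step 3. The upper bound.}
Split $\mathcal J_h=\mathcal J_h^1-\mathcal J_h^2$, where
\[
\mathcal J^1_h=-\int\rho_h\,\varphi(x_1)\,\partial_1u\,dx,\qquad
\mathcal J^2_h=\int\rho_h\,\bigl(\varphi(\gamma)-\varphi(x_1)\bigr)\partial_1u\,dx .
\]
Put $X=\nabla u$ and $X^h=L_h*X$. The kernel $L_h(x)=h^{-3/2}L_1(x/\sqrt h)$ is even and has integral one, and $(1+|z|)\nabla L_1\in L^1$. So $X^h\in H^1$, $\dv X^h=-\rho_h$, and $X^h\to X$ in $L^2$. Since $X$ is curl free, $\int X_1\dv(\varphi X^h)=\int X\cdot\partial_1(\varphi X^h)$, where $\varphi=\varphi(x_1)$. Therefore
\[
\mathcal J^1_h=\int\varphi'\,\bigl(X\cdot X^h-X_1X^h_1\bigr)\,dx+\int\varphi\,X\cdot\partial_1X^h\,dx .
\]
As $\partial_1L_h$ is odd, the last integral equals
\[
\frac12\int\partial_1L_1(z)\int\frac{\varphi(x_1)-\varphi(x_1-\sqrt h\,z_1)}{\sqrt h}\,X(x)\cdot X(x-\sqrt h\,z)\,dx\,dz .
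\]
The inner integral is bounded by $|z|\,\|X\|_{L^2}^2$ and tends to $z_1\int\varphi'|X|^2$. Since $\int z_1\partial_1L_1=-1$, we get
\begin{equation}\label{eq:J1}
\lim_{h\to0}\mathcal J^1_h=\int\varphi'(x_1)\bigl(\tfrac12|\nabla u|^2-(\partial_1u)^2\bigr)\,dx .
\end{equation}

The integrand of $\mathcal J_h^2$ is nonnegative, because $\gamma-x_1$ has the sign of $\partial_1u$. Also $\rho_h\to\rho$ pointwise in $\Omega$. By Fatou's lemma,
\[
\liminf_{h\to0}\mathcal J_h^2\ge\int\rho\,\bigl(\varphi(\gamma)-\varphi(x_1)\bigr)\partial_1u\,dx .
\]
We evaluate the right side by \eqref{eq:area}. A chord with an endpoint in a component $U$ has level $t>c_U$. By \eqref{eq:inside} its closure lies in $U$, and so $\rho=A_U(t-c_U)^n$ at \emph{both} ends. Through a point $x\in U$ there passes one such chord for each $t\in(c_U,u(x))$. Hence
\begin{equation}\label{eq:J2}
\begin{aligned}
\liminf_{h\to0}\mathcal J_h^2&\ge\sum_U\int_{\{\bar I\subset U\}}A_U(t-c_U)^n\bigl(\varphi(b)-\varphi(a)\bigr)\,d\mu\\
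&=\sum_U\int_U\varphi'(x_1)\int_{c_U}^{u(x)}A_U(t-c_U)^n\,dt\,dx=\int\varphi'(x_1)P\,dx .
\end{aligned}
\end{equation}

Together, \eqref{eq:lower}, \eqref{eq:J1} and \eqref{eq:J2} give
\[
\int_O\varphi'(\bar\gamma)\,\Xi\,d\xi\le-\int\varphi'(x_1)\T_{11}\,dx.
\]
As $R\to\infty$, $\varphi'$ increases to $1$. So $0\le\int_O\Xi\le-\int\T_{11}$, and both assertions follow.
\end{pf}

Adding the inequalities for three orthogonal directions gives $\int\operatorname{tr}\T\le0$, which is \eqref{eq:virial}.

\subsection{The Case of Equality}

In view of Section \ref{sec:reduction}, the next lemma completes the proof of Theorem \ref{thm:rigid}.

\begin{lm}
In Theorem \ref{thm:rigid}, (d) implies (a).
\end{lm}

\begin{pf}
Every direction belongs to an orthonormal frame, so equality holds in Proposition \ref{prop:key} for every direction.

Fix a component $U$, a direction, and a regular family in $U$. The midpoints of the family lie in a plane orthogonal to that direction. Let $\Pi$ be the reflection in this plane. The left endpoints fill an open subset of $U\cap\Pi U$, on which $\theta=\theta\circ\Pi$. By analyticity, this identity holds on a whole component $U'$ of $U\cap\Pi U$. A point of $U\cap\partial U'$ would lie on $\partial(\Pi U)$, and there $\theta\circ\Pi=0<\theta$. So there is no such point, and $U'=U$. Thus $\theta\one_U$ is invariant under $\Pi$.

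All these planes pass through the centroid of the bounded set $U\cap\{\theta>t\}$, for a fixed small $t>0$. Hence $\theta\one_U$ is radial about this point. Since $\theta'=\epsilon u'\le0$, the set $U$ has no inner boundary. So it is a ball or $\R^3$.

Let $u_U=G*(\rho\one_U)$. The function $u-u_U$ is radial and harmonic in $U$, hence constant there. It follows that $(\rho\one_U,\theta\one_U,U)$ is a solution by itself. Its field is bounded by Newton's theorem, so Lemma \ref{lm:balance} gives $6\int_UP=\int_U\rho u_U$. Summing over the components and comparing with (d), we obtain
\[
\sum_U\int_U\rho\,(u-u_U)\,dx=0 .
\]
If $\Omega$ had more than one component, each $u-u_U$ would be positive. So $\Omega=U$.

By \eqref{eq:poly}, $\int\rho u=(n+1)\int P+cM$. Thus (d) becomes
\[
(5-n)\int P\,dx=cM\ge0,
\]
and $n\le5$. Finally, $\theta$ is a smooth radial solution of $-\Delta\theta=A'\theta^n$ for some $A'>0$. By uniqueness for \eqref{eq:LE}, it is a multiple of $w(\lambda|x-x_0|)$ for some $\lambda>0$. The mass determines the multiple, which gives \eqref{eq:star}.
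\end{pf}

\section{Existence of Non-Symmetric Steady States}\label{sec:flex}

Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and put
\[
C_0=2+2\|\nabla\chi\|_{L^\infty}+2\|\Delta\chi\|_{L^\infty}.
\]

\subsection{A Star in a Cage}

\begin{lm}\label{lm:block}
For every $n>-1$ there are a smooth domain $D\subset B_1$, a density $\rho_*$ on $D$, and a density $\tau_*$ on $S_*=B_2\setminus\bar D$, with the following properties.
\begin{enumerate}
\item The total mass of $\rho_*+\tau_*$ is $1$. Its potential $Z=G*(\rho_*+\tau_*)$ is continuous and equals $G$ outside $B_2$.
\item For some constants $A>0$ and $c$, one has $Z>c$ and $\rho_*=A(Z-c)^n$ in $D$, and $Z=c$ on $\partial D$.
\item For some constants $0<\beta<1\le L$, one has $\beta\le\tau_*\le L\beta$ and $|\nabla G*\rho_*|\le L$ in $S_*$.
\end{enumerate}
If $n<5$, one can take $D=B_1$, $L=1$ and $\beta$ arbitrarily small, and then $\rho_*\in L^p$ whenever $np>-1$.
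\end{lm}

\begin{pf}
{\bf Case 1.} $n<5$. Take $D=B_1$ and $\tau_*=\beta$, with $0<\beta<1/|S_*|$. Let $\rho_*$ be the density of the Lane--Emden star of radius $1$ and mass $1-\beta|S_*|$. The potential of the shell is constant in $D$. All the assertions follow from Newton's theorem and Proposition \ref{prop:LE}.

{\bf Case 2.} $n\ge5$. Let $D$ be a solid torus of revolution with $\bar D\subset B_1$. Its cross-section is a planar disc away from the axis. So the axisymmetric functions in $H^1_0(D)$ embed compactly in $L^q(D)$ for every finite $q$. Minimize the Dirichlet integral among those with $\|W\|_{L^{n+1}}=1$. By elliptic regularity and the strong maximum principle, a multiple of a nonnegative minimizer satisfies
\[
W\in C^2(\bar D),\qquad-\Delta W=W^n\ \text{ and }\ W>0\ \text{ in }D,\qquad W=0\ \text{ on }\partial D .
\]
Extend $W$ to a $C^2$ function on $\R^3$.

Let $\phi$ solve $\Delta\phi=\phi$ in the connected set $S_*$, with $\phi=0$ on $\partial D$ and $\phi=1$ on $\partial B_2$. Then $\phi>0$ in $S_*$, and $\nabla\phi\ne0$ on $\partial D$ by Hopf's lemma. Hence $\Delta(\phi^2)=2|\nabla\phi|^2+2\phi^2$ has a positive lower bound in $S_*$. Extended by zero to $D$, the function $\phi^2$ is $C^{1,1}$ in $B_2$.

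Let $\omega$ be the uniform density of mass $1$ on $B_2\setminus B_1$, and put
\[
Z=G*\omega-a_1\chi\phi^2+a_2\chi W .
\]
Choose first $a_1>0$ small, and then $a_2>0$ much smaller. Then $-\Delta Z$ lies between positive constants on $B_2\setminus B_1$, where the first term dominates, and on $B_1\setminus\bar D$, where the second does. In $D$ we have $Z=c+a_2W$, where $c$ is the value of $G*\omega$ in $B_1$. We take for $\rho_*$ and $\tau_*$ the restrictions of the bounded function $-\Delta Z$ to $D$ and to $S_*$.
\end{pf}

We write $\kappa=\int\tau_*\,dx\in(0,1)$ for the mass of the cage.

\subsection{The Replacement of a Ball}

Consider an integrable density which is a positive constant on a ball $B=B_r(y)$. Let $m$ be the mass in $B$, and let $V$ be the potential of the mass outside $B$. We call $B$ \emph{$g$-admissible} if
\begin{equation}\label{eq:adm}
|\nabla V|\le g\ \text{ in }B,\qquad m\le gr^2 .
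\end{equation}
For such a ball we define the scale
\begin{equation}\label{eq:s}
s=\Bigl(\frac{\beta m}{2C_0\,g}\Bigr)^{1/2}\le\frac r2 .
\end{equation}

\begin{lm}\label{lm:replace}
There are an absolute constant $C_2$ and a subdivision $\{Q_j\}$ of $S_*$ as in Lemma \ref{lm:quad}, depending only on $S_*$ and $L$, such that the following holds with $\Lambda=C_2L/\beta$. The density in a $g$-admissible ball $B$ can be replaced by the star
\begin{equation}\label{eq:smallstar}
\frac m{s^3}\,\rho_*\Bigl(\frac{x-y}s\Bigr),\qquad x\in y+sD,
\end{equation}
together with disjoint homogeneous balls $B^j\subset y+sS_*$ of masses $m^j>0$, in such a way that:
\begin{enumerate}
\item the total mass and the potential outside $B$ do not change, and $\sum_jm^j=\kappa m$;
\item in $y+sD$ the new total potential is $V(y)+\frac msZ\bigl(\frac{x-y}s\bigr)$;
\item each $B^j$ is $\Lambda g$-admissible, $m^j\le5L\beta|Q_j|\,m$, and $\Lambda m^j\le m/4$;
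\item the change of the potential is continuous and bounded by $C(mg)^{1/2}$, where $C$ depends only on the data of Lemma \ref{lm:block}.
\end{enumerate}
\end{lm}

\begin{pf}
Write $z=(x-y)/s$, and put $E=\Delta_x\bigl[\chi(z)(V-V(y))\bigr]$. This function has integral zero and vanishes unless $1\le|z|\le2$. Since $V$ is harmonic in $B$, \eqref{eq:adm} and \eqref{eq:s} give
\[
|E|\le\frac{C_0g}s=\frac{\beta m}{2s^3}.
\]
Hence the density $\tau=ms^{-3}\tau_*(z)+E$ on $y+sS_*$ has mass $\kappa m$, and
\[
\frac12\,\frac{\beta m}{s^3}\le\tau\le\frac{3L}2\,\frac{\beta m}{s^3}.
\]
If we replace the density in $B$ by \eqref{eq:smallstar} and $\tau$, the total potential becomes
\[
V+\frac msZ(z)-\chi(z)\bigl(V-V(y)\bigr).
\]
Outside $B$ this is $V+mG(x-y)$, as before. In $y+sD$ it is $V(y)+\frac msZ(z)$.

Now apply Lemma \ref{lm:quad} to $\tau$, with the cubes $y+sQ_j$ and any $N\ge6C_1L$. This replaces $\tau$ by a density $\hat\tau$ made of homogeneous balls. The mass is the same, and so is the potential outside $y+sS_*$. This proves 1 and 2. Moreover,
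\begin{equation}\label{eq:tauhat}
\hat\tau\le5L\,\frac{\beta m}{s^3}=10C_0L\,\frac gs .
\end{equation}

By \eqref{eq:tauhat}, $m^j\le5L\beta|Q_j|m$. Since the radius $r_j$ of $B^j$ is at most $2s$, we also get $m^j\le CLg\,r_j^2$ with an absolute constant $C$. The field produced in $B^j$ by the mass outside $B^j$ has three parts. The mass outside $B$ contributes at most $g$. The star contributes at most $Lm/s^2=2C_0Lg/\beta$. The other new balls lie in $B_{2s}(y)$, so they contribute at most $2s\|\hat\tau\|_{L^\infty}\le20C_0Lg$. Hence $B^j$ is $\Lambda g$-admissible for a suitable absolute constant $C_2$, whatever $N$ is. Finally $\Lambda m^j\le5C_2L^2|Q_j|m$. We fix $N$, depending only on $S_*$ and $L$, so large that this is at most $m/4$. This proves 3.

The potentials of the old ball, of the star and of $\hat\tau$ are all continuous and bounded by $Cm/s$. Since
\begin{equation}\label{eq:ms}
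\frac ms=\Bigl(\frac{2C_0}\beta\Bigr)^{1/2}(mg)^{1/2},
\end{equation}
assertion 4 follows.
\end{pf}

\subsection{The Iteration}

We now prove Theorem \ref{thm:flex}.

\medskip\noindent{\bf Step 1. The generations.}
Apply Lemma \ref{lm:quad} to $\sigma$ with a large $N=N_0$, and call the resulting density $\sigma_0$. Its balls form generation $0$. Since $\sigma_0\le3\sigma_+$, they are $g_0$-admissible with $g_0=4\pi\sigma_+\diam S$. Let $\eta$ be the supremum of $(mg_0)^{1/2}$ over these balls. As $N_0\to\infty$ we have $\eta\to0$, and $\sigma_0$ tends to $\sigma$ weakly by \eqref{eq:quad}. These densities are uniformly bounded and supported in $\bar S$, so $G*\sigma_0\to G*\sigma$ uniformly.

Put $g_k=\Lambda^kg_0$. Suppose that $\sigma_k$ has been constructed, and that its balls of generation $k$ are $g_k$-admissible. Apply Lemma \ref{lm:replace} to each of them, and call the new density $\sigma_{k+1}$. The replacements do not interfere with one another, because none of them changes the potential outside its own ball. The new balls form generation $k+1$, and they are $g_{k+1}$-admissible. By induction, the balls of generation $k$ have total mass $\kappa^kM$, and each of them satisfies
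\begin{equation}\label{eq:decay}
(mg_k)^{1/2}\le2^{-k}\eta .
\end{equation}

\medskip\noindent{\bf Step 2. The limit.}
The stars \eqref{eq:smallstar} produced along the way are pairwise disjoint. Let $\Omega$ be their union and $\rho$ the sum of their densities. Since $\kappa<1$, we have $\sigma_k\to\rho$ in $L^1$, and $\rho$ has mass $M$.

In each generation the masses are summable. Together with \eqref{eq:decay}, this shows that $(mg)^{1/2}$ tends to zero along any enumeration of all the balls. By assertion 4 of Lemma \ref{lm:replace}, the function $G*(\sigma_{k+1}-\sigma_k)$ is therefore continuous, and it is bounded by $C2^{-k}\eta$. So $G*\sigma_k$ converges uniformly to a continuous superharmonic function. This limit equals $u=G*\rho$ almost everywhere, hence everywhere. Thus
\[
u=G*\sigma\ \text{ outside }S,\qquad|u-G*\sigma_0|\le C\eta\ \text{ in }\R^3 .
\]
In particular $u$ is bounded and tends to zero at infinity, and the energy $\int\rho u$ is finite.

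Once a star has been created, later replacements do not change the potential in it. So $u=\text{const}+\frac msZ\bigl(\frac{x-y}s\bigr)$ in $y+sD$. Define
\[
\theta=\epsilon\,\frac ms\Bigl(Z\Bigl(\frac{x-y}s\Bigr)-c\Bigr)\quad\text{in }y+sD,
\]
and $\theta=0$ outside $\Omega$. Then relations of the form \eqref{eq:poly} hold in each star, so \eqref{eq:steady} holds. The temperature of each star vanishes on its boundary, and by \eqref{eq:ms} it is at most $C(mg)^{1/2}$. Hence $\theta\in C(\R^3)$ and $\theta\le C\eta$. Also $\theta=0$ on $\partial\Omega$, since $\Omega$ is open.

We have obtained a solution. The components of $\Omega$ are infinitely many balls or infinitely many solid tori, so $\Omega$ is not spherically symmetric. For large $N_0$ the bounds involving $\delta$ hold.

\medskip\noindent{\bf Step 3. Integrability.}
Let $n<5$, $1\le p<3/2$ and $np>-1$. Use Case 1 of Lemma \ref{lm:block}. Then $S_*$, $L=1$ and the cubes $Q_j$ of Lemma \ref{lm:replace} do not depend on $\beta$. To a ball $B$ of generation $k$ and mass $m$ assign the weight
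\[
\Phi(B)=m^{(3-p)/2}\,g_k^{3(p-1)/2}.
\]
By \eqref{eq:s}, the star created in $B$ satisfies
\[
\int_{y+sD}\rho^p\,dx=m^ps^{3-3p}\|\rho_*\|_{L^p}^p=C(\beta,n,p)\,\Phi(B).
\]
For the balls $B^j$ created in $B$, Lemma \ref{lm:replace} gives
\[
\sum_j\Phi(B^j)\le(5\beta)^{\frac{3-p}2}\Bigl(\frac{C_2}\beta\Bigr)^{\frac{3(p-1)}2}\sum_j|Q_j|^{\frac{3-p}2}\;\Phi(B)\le C\beta^{3-2p}\,\Phi(B).
\]
The series converges by \eqref{eq:whitney}, since $(3-p)/2>3/4$, and $C$ is independent of $\beta$. Because $p<3/2$, we can fix $\beta$ so that $C\beta^{3-2p}\le1/2$. We do this before choosing $N_0$. The total weight of generation $0$ is finite, again by \eqref{eq:whitney}, and each generation has at most half the weight of the previous one. Hence $\rho\in L^p(\R^3)$. This proves Theorem \ref{thm:flex}.

\subsection{The Optimal Exponent}

It remains to prove Theorem \ref{thm:sharp}. The two conditions on $p$ are sufficient by Theorem \ref{thm:flex}, and $p<3/2$ is necessary by Theorem \ref{thm:rigid}.

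Suppose that $np\le-1$. We show that no solution has $\rho\in L^p_{\loc}(\R^3)$. Let $U$ be a component of $\Omega$. Since $n<0$, Lemma \ref{lm:poly} shows that $U$ is bounded and that $1/\theta\le C\rho^p$ in $U$. For a small regular value $t>0$, consider the surface $\Sigma_t=U\cap\{\theta=t\}$. By the isoperimetric inequality, its area is at least some $a_0>0$ independent of $t$. By the divergence theorem, $\int_{\Sigma_t}|\nabla\theta|\,dS\le\epsilon M$. The Cauchy--Schwarz inequality then gives
\[
\int_{\Sigma_t}\frac{dS}{|\nabla\theta|}\ge\frac{a_0^2}{\epsilon M}.
\]
By the coarea formula, for some $t_1>0$,
\[
C\int_U\rho^p\,dx\ge\int_U\frac{dx}\theta\ge\frac{a_0^2}{\epsilon M}\int_0^{t_1}\frac{dt}t=\infty .
\]
Finally, $\epsilon K\le3$ means $n\ge-2/3$, and in that case $p<3/2$ already implies $np>-1$. This proves Theorem \ref{thm:sharp}.

\end{document}
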